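\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Var{\operatorname{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex}{Example}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stochastic symmetric hyperbolic systems]{Stochastic symmetric hyperbolic systems\\ and the rate of convergence of their Wong--Zakai approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that linear symmetric hyperbolic systems, and a class of degenerate parabolic systems, are well posed when their matrix coefficients contain Stratonovich white noise in time. The matrices need not commute. The solution loses only an arbitrarily small amount of Sobolev regularity, and this loss really occurs. If the noise conserves the $L_2$ norm, the Wong--Zakai approximations converge at the rate of the approximating paths and their area processes. For other systems even the polygonal approximations can diverge in every Sobolev space. The same rate is recovered for all systems once high frequencies are cut off.
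\end{abstract}

\maketitle

\section{Introduction}

Let $W=(W^1,\dots,W^{d_1})$ be a Wiener process. We study the system
\begin{equation}\label{eq}
du=Lu\,dt+M_ku\circ dW^k,\qquad u(0)=u_0,
\end{equation}
for a $\bC^{d_0}$-valued function $u$ on $[0,T]\times\bR^d$, and its Wong--Zakai approximations
\begin{equation}\label{eqn}
du_n=Lu_n\,dt+M_ku_n\,dW_n^k,\qquad u_n(0)=u_0,
\end{equation}
in which $W_n$ is a continuous process of finite variation close to $W$. Repeated indices $i,k,l$ are summed. The operators have the form
$$
M_k=b^i_k(x)D_i+b^0_k(x),
$$
where the coefficients are smooth matrix functions and $b^1_k,\dots,b_k^d$ are Hermitian. The operator $L$ is of the same kind, or is such an operator plus a sum of squares of such operators. The equations of acoustics and electromagnetism in fluctuating media lead to systems of this type.

By the energy method of Friedrichs \cite{Fr}, problem \eqref{eqn} is well posed in every Sobolev space $H^m$. We ask whether \eqref{eq} is well posed too, whether $u_n\to u$, and how fast.

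For scalar equations the answers are known. Solvability goes back to Krylov and Rozovskii \cite{KR}, and convergence to Gy\"ongy \cite{G}. Gy\"ongy and Stinga \cite{GS}, improving on \cite{GSh}, proved that $u_n$ converges essentially as fast as $W_n$ and its area processes. Rough path versions of the scalar theory can be found in \cite{CFO} and \cite{HH}.

The energy estimates in \cite{KR}, \cite{G} and \cite{GS} rest on a cancellation that systems do not have. Let $M_k^{+}$ and $M_k^-$ be the self-adjoint and skew-adjoint parts of $M_k$ in $H^m$. It\^o's formula for $|u|_m^2$ produces the term
\begin{equation}\label{bad}
\Re(M_kM_ku,u)_m+(M_ku,M_ku)_m=2(M_k^+u,M_k^+u)_m+\big([M_k^+,M_k^-]u,u\big)_m .
\end{equation}
The operator $M_k^+$ is bounded. If the $b^i_k$ are scalar, the commutator is bounded as well. For matrices it is in general of first order, and nothing in a hyperbolic equation can absorb it. Assuming that $M_k$ is skew-adjoint in $L_2$ removes this term for $m=0$, but it returns for $m\neq0$.

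The existing results on systems avoid this difficulty. Gerencs\'er, Gy\"ongy and Krylov \cite{GGK} allow a symmetric hyperbolic drift, but their noise has a scalar principal part. In \cite{Ki} the noise contains no derivatives. Aboulalaa \cite{Ab} studies solvability and pathwise approximation by the energy method, under additional conditions on the noise operators. Bailleul and Gubinelli \cite{BG} develop an $L_2$ theory for a class of rough drivers modelled on the transport equation. See also \cite{KTW} for fluid equations with pseudodifferential noise. Wiener chaos expansions \cite{LR}, \cite{LoR} give $L_2$ solutions when the $M_k$ are skew-adjoint, and solutions in weighted chaos spaces more generally. To our knowledge, it has not been known whether the general system \eqref{eq} has a solution in any Sobolev space.

We answer the three questions under the hypotheses of Friedrichs alone.
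\begin{enumerate}
\item Problem \eqref{eq} is well posed, with a loss of $\eps$ derivatives for any $\eps>0$ (Theorem \ref{main1}). Our constant is $e^{C/\eps}$, and this is optimal up to a logarithm in the exponent (Theorem \ref{main2}). In particular, the usual $L_2$ energy estimate is false.
\item If the $M_k$ are skew-adjoint in $L_2$, then $u_n\to u$ in $L_2$ at the rate of $W_n$ and its area processes (Theorem \ref{main3}).
\item Otherwise the Wong--Zakai theorem can fail. It fails for polygonal approximations of one Wiener process, with constant coefficients and a Schwartz initial value (Theorem \ref{main4}).
\item If frequencies above a small power of $n$ are removed from the operators in \eqref{eqn}, then for smooth initial values the rate holds for every system and in every Sobolev norm (Theorem \ref{main5}).
\end{enumerate}
Unlike \cite{GS}, we take smooth, non-random coefficients and no free terms. The restriction on randomness is necessary: for predictable coefficients no estimate with a finite loss of derivatives holds (Theorem \ref{main2}).

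The proof replaces the mean of the norm of $u$ by the norm of the mean of $u\otimes\dots\otimes u$. This mean solves a deterministic equation whose energy estimate involves no commutator. That bounds the moments of $(u(t),\psi)$ for each test function $\psi$. We then multiply $M_k^+$ by a complex parameter and interpolate with the skew-adjoint case. The result is an inequality in an abstract Hilbert space, Theorem \ref{schatten}, which bounds $Ku(t)$ for every operator $K$ in a Schatten class.

Closed equations for tensor moments are classical, and the interpolation is that of Stein \cite{St}. The estimate was suggested by the bounds for reversible Markov processes of Carne and Varopoulos (see \cite{Ca}), Davies \cite{Da}, and Lyons and Zheng \cite{LZ}. The correctors in Lemma \ref{corr} are a variant of those in \cite{GS}.

We end with some notation. The process $W$ is a Wiener martingale with respect to a filtration $(\cF_t)$ satisfying the usual conditions, and $\|\cdot\|_q$ is the norm in $L_q(\Omega)$. Put $D_i=\partial/\partial x^i$ and $\Lambda=(1-\Delta)^{1/2}$. For $m\in\bR$ the space $H^m=H^m(\bR^d;\bC^{d_0})$ has the norm $|v|_m=|\Lambda^mv|_{L_2}$, and $H^\infty=\bigcap_mH^m$. The variation of a process $V$ over $[0,t]$ is $\Var_tV$. For random variables, $\xi_n=O(a_n)$ means that $\sup_n|\xi_n|/a_n<\infty$ almost surely. Constants $C$ may depend on $T$, the dimensions, the Sobolev indices and the bounds on the coefficients and their derivatives. They never depend on $n$ or on the truncation level $N$ introduced below. Finally,
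$$
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

\section{Formulation of the results}

We call $a^iD_i+a^0$ a \emph{Friedrichs operator} if $a^0,\dots,a^d$ are non-random $d_0\times d_0$ matrix functions on $\bR^d$, bounded together with all their derivatives, and $a^1,\dots,a^d$ are Hermitian.

\begin{assumption}\label{A1}
For some $d_2\geq0$ we have $L=A_0+\sum_{j=1}^{d_2}A_j^2$. The operators $A_0,\dots,A_{d_2}$ and $M_1,\dots,M_{d_1}$ are Friedrichs operators.
\end{assumption}

The hyperbolic case is $d_2=0$. Set $\cL=L+\frac12M_kM_k$.

\begin{defn}
A solution of \eqref{eq} is an adapted process $u$, continuous in $H^s$ for some $s\in\bR$, such that almost surely
\begin{equation}\label{ito}
u(t)=u_0+\int_0^t\cL u\,dt'+\int_0^tM_ku\,dW^k,\qquad t\in[0,T],
\end{equation}
in $H^{s-2}$. Solutions of \eqref{eqn} are defined in the same way, with Stieltjes integrals. Initial values are non-random.
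\end{defn}

\begin{thm}\label{main1}
Let Assumption \ref{A1} hold, and let $m\in\bR$, $\eps\in(0,1]$ and $u_0\in H^{m+\eps}$. Then \eqref{eq} has a unique solution $u$. It is continuous in $H^m$, and for every $q\geq2$
\begin{equation}\label{est1}
\sup_{t\leq T}\big\||u(t)|_m\big\|_q\leq e^{Cq/\eps}|u_0|_{m+\eps},
\end{equation}
where $C$ is independent of $q$ and $\eps$. Moreover,
\begin{equation}\label{est2}
\big\|\sup_{t\leq T}|u(t)|_m\big\|_q\leq C_{q,\eps}|u_0|_{m+\eps}.
\end{equation}
In particular, $u$ is smooth in $x$ if $u_0\in H^\infty$.
\end{thm}

The next theorem shows that one can neither take $\eps=0$ nor allow random coefficients.

\begin{thm}\label{main2}
Let $T=1$, $d_0=2$, $d_1=1$ and $d_2=0$.

{\rm(i)} There are a system on $\bR^3$ satisfying Assumption \ref{A1} and a constant $c>0$ such that for all small $\eps>0$
$$
\sup_{|u_0|_\eps=1}\big\||u(1)|_0\big\|_2\geq\exp\Big(\frac{c}{\eps|\ln\eps|}\Big).
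$$
For this system $E|u(1)|_0^2=\infty$ for some $u_0\in L_2$.

{\rm(ii)} There is a system \eqref{ito} on $\bR^2$ with predictable coefficients, satisfying the other requirements of Assumption \ref{A1} uniformly in $(\omega,t)$, with the following property. For some $c>0$ and all large integers $\nu$ it has solutions $u^\nu$ such that
$$
|u^\nu(0)|_s\leq C_s\nu^s\quad\text{for all $s\geq0$},\qquad E|u^\nu(1)|_0^2\geq e^{c\sqrt\nu}.
$$
\end{thm}

We turn to the approximations. Let $W_n$ be continuous adapted processes of finite variation with $W_n(0)=0$. Following \cite{GS}, put
$$
B_n^{kl}(t)=\int_0^t(W^k-W_n^k)\,dW_n^l,\qquad S_n^{kl}(t)=B_n^{kl}(t)-\tfrac12\delta_{kl}t,
$$
and fix $\gamma>0$.

\begin{assumption}\label{A2}
For all $\kappa<\gamma$ and $\eps>0$,
$$
\sup_{t\leq T}|W-W_n|=O(n^{-\kappa}),\qquad\sup_{t\leq T}|S_n|=O(n^{-\kappa}),\qquad\Var_TB_n=O(n^\eps).
$$
\end{assumption}

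Given the first condition, the second says that the area processes of $W_n$ converge to those of $W$ at the same rate; see \cite[Section 2]{GS}. The third is weaker than the condition $\Var_TB_n=o(\ln n)$ used there.

\begin{ex}
Let $t_j=jT/n$. The \emph{polygonal approximation} $W_n$ vanishes on $[0,t_1]$, and for $j\geq1$ it moves linearly from $W(t_{j-1})$ to $W(t_j)$ during $[t_j,t_{j+1}]$. It satisfies Assumption \ref{A2} with $\gamma=1/2$. So does the moving average of $W$ over the last $1/n$ units of time. See \cite[Section 2]{GS}.
\end{ex}

\begin{thm}\label{main3}
Let Assumptions \ref{A1} and \ref{A2} hold, and let each $M_k$ be formally skew-adjoint in $L_2$. If $u_0\in H^s$ for some $s>5$, then
$$
\sup_{t\leq T}|u_n(t)-u(t)|_0=O(n^{-\kappa})\quad\text{for every $\kappa<\gamma$}.
$$
For every $u_0\in L_2$ the left-hand side tends to zero almost surely.
\end{thm}

The rate cannot be improved. For $du=D_1u\circ dW$ with $0\neq u_0\in H^1$, the error is comparable to $\sup_t|W-W_n|$.

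\begin{ex}
For acoustic waves $u=(p,v)$ in a medium with anisotropic fluctuations, take
$$
Lu=(\operatorname{div}v,\nabla p),\qquad M_ku=\big(\operatorname{div}(C_k^Tv),\,C_k\nabla p\big),
$$
with real matrix functions $C_k(x)$, bounded with all derivatives. Theorems \ref{main1} and \ref{main3} apply.
\end{ex}

Skew-adjointness cannot be dropped from Theorem \ref{main3}.

\begin{thm}\label{main4}
Let $T=1$, let $W$ be one-dimensional, and let $W_n$ be its polygonal approximation. On $\bR^2$ consider
$$
du=\sigma_3D_1u\,dt+\sigma_1(D_2u+u)\circ dW,\qquad
\hat u_0(\xi)=e^{-(1+|\xi|^2)^{1/12}}\,(1,0)^T,
$$
where $\hat u_0$ is the Fourier transform of $u_0$. Then for every $m\in\bR$ we have $E|u(t)|_m^2=e^{2t}|u_0|_m^2$, whereas almost surely
$$
|u_n(1)|_m\geq\exp(n^{1/5}/100)\quad\text{for all large $n$}.
$$
\end{thm}

The divergence comes from high frequencies. Fix a smooth $\chi:\bR^d\to[0,1]$ which equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. For $N\geq1$ let $J_N$ be the Fourier multiplier with symbol $\chi(\xi/N)$. Put $A^N=J_NAJ_N$ for a Friedrichs operator $A$, and
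$$
L^N=A_0^N+\sum_{j=1}^{d_2}(A_j^N)^2,\qquad\cL^N=L^N+\tfrac12M_k^NM_k^N.
$$
The value $N=\infty$ refers to the original operators.

\begin{thm}\label{main5}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $u_0\in H^\infty$ and $0<\delta<\gamma/9$. Let $v_n$ solve
\begin{equation}\label{eqv}
dv_n=L^Nv_n\,dt+M_k^Nv_n\,dW_n^k,\qquad v_n(0)=u_0,
\end{equation}
with $N=n^\delta$. Then
$$
\sup_{t\leq T}|v_n(t)-u(t)|_m=O(n^{-\kappa})\quad\text{for every $m\in\bR$ and $\kappa<\gamma$}.
$$
\end{thm}

\section{Auxiliaries}

\subsection{The truncated operators}

For a bounded operator $P$ on a Hilbert space write $P^\pm=(P\pm P^*)/2$. Since $(P^2v,v)=(Pv,P^*v)$, we have
\begin{equation}\label{square}
\Re(P^2v,v)=|P^+v|^2-|P^-v|^2\leq\|P^+\|^2|v|^2 .
\end{equation}
For $y\in\bR^d$ set $w_y(x)=(1+|x-y|^2)^{-d}$.

\begin{lem}\label{weights}
Let $A$ be a Friedrichs operator, let $w=1$ or $w=w_y$, and let $1\leq N<\infty$. For $s$ in a bounded set,
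$$
\tilde A:=w\Lambda^sA^N\Lambda^{-s}w^{-1}
$$
extends to a bounded operator on $L_2$, and $\|\tilde A^+\|\leq C$ with $C$ independent of $N$, $y$ and $s$. If $\tilde L$ is defined in the same way from $L^N$, then $\Re(\tilde Lv,v)_0\leq C|v|_0^2$. Finally, $\|\Lambda^\eps w_y\Lambda^{-\eps}w_y^{-1}\|\leq C$ for all $y$ and all $\eps\in[0,1]$.
\end{lem}

\begin{proof}
Let $\Psi^\mu$ be the class of pseudodifferential operators with matrix symbols in $S^\mu_{1,0}$. We use three standard facts \cite[Section 18.1]{Ho}, each uniform over bounded sets of symbols. Orders add under composition, the commutator with a scalar operator gains one order, and operators in $\Psi^0$ are bounded on $L_2$.

Let $P\in\Psi^\mu$ have symbol $p$. Since $w_y^{-1}$ is a polynomial, the Leibniz formula gives the finite sum
$$
w_yPw_y^{-1}-P=\sum_{\alpha\neq0}\frac{(-i)^{|\alpha|}}{\alpha!}\,\big(w_yD^\alpha w_y^{-1}\big)\,(\partial_\xi^\alpha p)(x,-iD).
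$$
The functions $w_yD^\alpha w_y^{-1}$ and their derivatives are bounded uniformly in $y$. So the right-hand side is bounded in $\Psi^{\mu-1}$. This proves the last assertion.

The operators $A^N$ form a bounded family in $\Psi^1$. Hence $\tilde A-A^N$ is bounded in $\Psi^0$, uniformly in $N$, $y$ and $s$. For each finite $N$ the operator $A^N$ is bounded on $L_2$. Also $A^N+(A^N)^*=J_N(A+A^*)J_N$, where $A+A^*$ is multiplication by a bounded matrix. This proves the claims on $\tilde A$, and the claim on $\tilde L$ follows from \eqref{square}.
\end{proof}

As an operator on $H^m$, $A^N$ has norm at most $CN$. As an operator from $H^{m+1}$ to $H^m$, it has norm at most $C$. Furthermore,
$$
A-A^N=(I-J_N)A+J_NA(I-J_N),\qquad|(I-J_N)v|_m\leq N^{-r}|v|_{m+r}.
$$
Therefore, for $r\geq0$ and $1\leq N\leq N'\leq\infty$,
\begin{equation}\label{trunc}
|(P^{N'}-P^N)v|_m\leq CN^{-r}|v|_{m+r+2},\qquad P\in\{L,\cL,M_1,\dots,M_{d_1}\}.
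\end{equation}

These bounds give the classical solvability of \eqref{eqn}. By Lemma \ref{weights} with $w=1$, the solution of \eqref{eqv} satisfies, for every $N$,
$$
|v_n(t)|_s\leq e^{C(t+\Var_tW_n)}|u_0|_s .
$$
For $u_0\in H^\infty$ and fixed $n$, the same energy estimate and \eqref{trunc} show that these solutions converge as $N\to\infty$. By density, \eqref{eqn} has a solution continuous in $H^s$ for each $u_0\in H^s$. It is unique by the energy estimate in $H^{s-2}$.

\subsection{Correctors}

In this subsection $L$ and $M_k$ are either the original operators or their truncations at a common level $N$. Put
$$
Y=(W^k-W_n^k)M_k,\qquad Z=S_n^{kl}M_kM_l,\qquad Z'=S_n^{lk}M_kM_l,
$$
$$
\rho_n(t)=\sup_{s\leq t}\big(|W(s)-W_n(s)|+|S_n(s)|\big).
$$

\begin{lem}\label{corr}
Let $v$ be adapted and continuous in $H^{m+5}$.

{\rm(a)} If $dv=\cL v\,dt+M_kv\,dW^k$, then $\tilde v=(I-Y)(I-Z')v$ satisfies
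$$
d\tilde v=L\tilde v\,dt+M_k\tilde v\,dW_n^k+dF.
$$

{\rm(b)} If $dv=Lv\,dt+M_kv\,dW_n^k$, then $\tilde v=(I-Z)(I+Y)v$ satisfies
$$
d\tilde v=\cL\tilde v\,dt+M_k\tilde v\,dW^k+dF.
$$
In both cases $\tilde v(0)=v(0)$ and $dF=f\,dt+g_k\,dW^k+h_{kl}\,dB_n^{kl}$, where
\begin{equation}\label{Fsmall}
|f|_m+|g_k|_m+|h_{kl}|_m+|\tilde v-v|_{m+2}\leq C\rho_n|v|_{m+5}
\end{equation}
as long as $\rho_n\leq1$.
\end{lem}

\begin{proof}
Write $\approx$ between two differentials if they differ by a finite sum of terms $\pi\,Pv\,d\eta$ of the following kind:
\begin{itemize}
\item $\pi$ is a constant times a product of one or two of the processes $W^k-W_n^k$ and $S_n^{kl}$;
\item $P$ is a product of the operators $L$ and $M_k$, of total order at most five;
\item $\eta$ is one of $t$, $W^k$, $B_n^{kl}$.
\end{itemize}
Such terms satisfy \eqref{Fsmall}. The bound on $\tilde v-v$ is immediate.

(a) Let $y=(I-Z')v$, so that $dy=(I-Z')\,dv-M_kM_lv\,dS_n^{lk}$. By It\^o's product rule,
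\begin{align*}
d\tilde v&=(I-Y)\,dy-M_ky\,d(W^k-W_n^k)-M_k(I-Z')M_kv\,dt\\
&\approx\cL v\,dt-M_kM_lv\,dS_n^{lk}+M_ky\,dW_n^k-M_kM_kv\,dt.
\end{align*}
Since $M_kM_lv\,dS_n^{lk}=M_kYv\,dW_n^k-\frac12M_kM_kv\,dt$, this gives
$$
d\tilde v\approx Lv\,dt+M_k(y-Yv)\,dW_n^k .
$$
Now $\tilde v=y-Yv+YZ'v$, and $M_kYZ'v\,dW_n^k=M_kM_lZ'v\,dB_n^{lk}\approx0$. Also $Lv\,dt\approx L\tilde v\,dt$. This proves (a).

(b) For $y=(I+Y)v$ we have
$$
dy=(I+Y)Lv\,dt+M_kv\,dW^k+M_kM_lv\,dB_n^{kl}.
$$
Hence
\begin{align*}
d\tilde v&=(I-Z)\,dy-M_kM_ly\,dS_n^{kl}\\
&\approx Lv\,dt+M_kv\,dW^k+M_kM_lv\,d(B_n^{kl}-S_n^{kl})\\
&=\cL v\,dt+M_kv\,dW^k\approx\cL\tilde v\,dt+M_k\tilde v\,dW^k.\qedhere
\end{align*}
\end{proof}

\section{The growth of the solutions}

We first work in a separable complex Hilbert space $H$ with norm $|\cdot|$. Let $L$ and $M_k$ be bounded non-random operators on $H$ such that
$$
\Re(Lv,v)\leq\lambda|v|^2\quad\text{for all $v\in H$},\qquad\sum_k\|M_k^+\|^2\leq\beta^2 .
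$$
Let $u$ be the solution of the linear equation
\begin{equation}\label{abs}
du=(L+\tfrac12M_kM_k)u\,dt+M_ku\,dW^k,\qquad u(0)=u_0\in H.
\end{equation}
It has finite moments of all orders. The estimates below depend only on $\lambda$ and $\beta$, not on the norms of $L$ and $M_k$.

\begin{lem}\label{weak}
For every even integer $q\geq2$ and every $\psi\in H$,
$$
\|(u(t),\psi)\|_q\leq e^{\lambda t+q\beta^2t/2}|u_0|\,|\psi|.
$$
\end{lem}

\begin{proof}
Let $\bar H$ be the conjugate Hilbert space. An operator $P$ on $H$ acts on $\bar H$ by $\bar v\mapsto\overline{Pv}$. Put
$$
\mathbf H=H^{\otimes q/2}\otimes\bar H^{\otimes q/2},\qquad\mathbf u=u^{\otimes q/2}\otimes\bar u^{\otimes q/2}.
$$
Denote by $\mathbf P$ the sum of the $q$ operators on $\mathbf H$ obtained by letting $P$ act on one factor. Then $\Re(\mathbf LX,X)\leq q\lambda|X|^2$ and $\|\mathbf M_k^+\|\leq q\|M_k^+\|$.

By It\^o's product rule,
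$$
d\mathbf u=(\mathbf L+\tfrac12\mathbf M_k\mathbf M_k)\mathbf u\,dt+\mathbf M_k\mathbf u\,dW^k .
$$
Indeed, the covariations of distinct factors supply the mixed terms of $\frac12\mathbf M_k\mathbf M_k$. Thus $X=E\mathbf u$ solves $X'=(\mathbf L+\frac12\mathbf M_k\mathbf M_k)X$. By \eqref{square},
$$
\frac d{dt}|X|^2\leq(2q\lambda+q^2\beta^2)|X|^2 .
$$
Consequently,
$$
E|(u(t),\psi)|^q=\big(X(t),\psi^{\otimes q/2}\otimes\bar\psi^{\otimes q/2}\big)\leq e^{q\lambda t+q^2\beta^2t/2}|u_0|^q|\psi|^q.\qedhere
$$
\end{proof}

For a compact operator $K$ with singular values $s_j$, let $\|K\|_{\cS_p}=(\sum_js_j^p)^{1/p}$ be its Schatten norm.

\begin{thm}\label{schatten}
For every $p\in[2,\infty)$, every even integer $q\geq2$ and every compact operator $K$ on $H$,
$$
\big\||Ku(t)|\big\|_q\leq\|K\|_{\cS_p}\,e^{\lambda t+pq\beta^2t/4}\,|u_0|.
$$
\end{thm}

\begin{proof}
Replacing $u$ by $e^{-\lambda t}u$ and normalising, we may assume $\lambda=0$, $|u_0|=1$ and $\|K\|_{\cS_p}=1$. There is an orthonormal family $(e_j)$ such that $|Kv|^2=\sum_js_j^2|(v,e_j)|^2$, with $0<s_j\leq1$.

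For $z\in\bC$ let $u^z$ solve \eqref{abs} with $M_k^-+zM_k^+$ in place of $M_k$. Thus $u^1=u$. The Picard iterates for $u^z(t)$ are polynomials in $z$, and they converge in $L_q(\Omega;H)$ locally uniformly in $z$. Hence, for each finite number $\ell$ of singular values,
$$
\Phi(z)=\big(s_j^z\,(u^z(t),e_j)\big)_{j\leq\ell}
$$
is an entire function with values in $L_q(\Omega;\bC^\ell)$.

The self-adjoint part of $M_k^-+zM_k^+$ is $(\Re z)M_k^+$. Lemma \ref{weak} and Minkowski's inequality therefore give
$$
\|\Phi(z)\|^2\leq e^{q\beta^2(\Re z)^2t}\sum_{j\leq\ell}s_j^{2\Re z}.
$$
So $\Phi$ is bounded on the strip $0\leq\Re z\leq p/2$, and $\|\Phi(z)\|\leq e^{p^2q\beta^2t/8}$ when $\Re z=p/2$.

When $\Re z=0$, the noise operators are skew-adjoint. It\^o's formula then gives $d|u^z|^2=2\Re(Lu^z,u^z)\,dt\leq0$. By Bessel's inequality, $\|\Phi(z)\|\leq1$.

The three lines theorem now yields
$$
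\|\Phi(1)\|\leq\big(e^{p^2q\beta^2t/8}\big)^{2/p}=e^{pq\beta^2t/4}.
$$
Letting $\ell$ increase completes the proof.
\end{proof}

We return to the operators of Assumption \ref{A1}. For $1\leq N<\infty$ let $u^N$ be the solution of
\begin{equation}\label{eqN}
du^N=\cL^Nu^N\,dt+M_k^Nu^N\,dW^k,\qquad u^N(0)=u_0 .
\end{equation}
This is an equation with bounded operators in each $H^s$.

\begin{thm}\label{growth}
For $m\in\bR$, $\eps\in(0,1]$, $q\geq2$ and $t\leq T$,
$$
\big\||u^N(t)|_m\big\|_q\leq e^{Cq/\eps}|u_0|_{m+\eps},
$$
where $C$ is independent of $N$, $q$ and $\eps$.
\end{thm}

\begin{proof}
It suffices to consider even $q$. Fix $y\in\bR^d$. By Lemma \ref{weights}, the process $w_y\Lambda^{m+\eps}u^N$ solves an equation of the form \eqref{abs} in $L_2$, with $\lambda,\beta\leq C$. Put
$$
K=w_y^2\Lambda^{-\eps}w_y^{-1}=(w_y\Lambda^{-\eps})(\Lambda^\eps w_y\Lambda^{-\eps}w_y^{-1}),\qquad p=2d/\eps.
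$$
The second factor is uniformly bounded, by Lemma \ref{weights}. For the first we use the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si}: on scalar functions,
$$
\|f(x)g(-iD)\|_{\cS_p}\leq(2\pi)^{-d/p}|f|_{L_p}|g|_{L_p},\qquad 2\leq p<\infty .
$$
Since $\int(1+|\xi|^2)^{-\eps p/2}\,d\xi=\int(1+|\xi|^2)^{-d}\,d\xi$, we get $\|K\|_{\cS_p}\leq C$. Theorem \ref{schatten} gives
$$
\big\||w_y^2\Lambda^mu^N(t)|_0\big\|_q^2\leq e^{Cq/\eps}|w_y\Lambda^{m+\eps}u_0|_0^2 .
$$
For $j=1,2$, the integral $\int|w_y^jv|_0^2\,dy$ is a positive constant times $|v|_0^2$. So the assertion follows on integrating in $y$ and applying Minkowski's inequality in $L_{q/2}(\Omega)$.
\end{proof}

\section{A stability estimate for the truncated equations}

Let $\tau\leq T$ be a stopping time. For a continuous $H^m$-valued process $v$ put
$$
\|v\|_{m,q,\tau}=\big\|\sup_{t\leq\tau}|v(t)|_m\big\|_q .
$$
Let $F=V+\int g_k\,dW^k$, where $V$ is continuous, adapted and of finite variation in $H^m$, with $V(0)=0$. Put
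$$
[F]_{m,q,\tau}=\Big\|\Var_\tau V+\Big(\int_0^\tau\sum_k|g_k|_m^2\,dt\Big)^{1/2}\Big\|_q .
$$
From now on constants may depend on $q$.

\begin{lem}\label{stab}
Let $q\geq2$ and $1\leq N<\infty$. Let $v$ be adapted and continuous in $H^m$, with $v(0)=0$ and
\begin{equation}\label{forced}
dv=\cL^Nv\,dt+M_k^Nv\,dW^k+dF\quad\text{on $[0,\tau]$}.
\end{equation}
Then $\|v\|_{m,q,\tau}\leq CN^4[F]_{m,q,\tau}$.
\end{lem}

\begin{proof}
Replace $F$ by $F(\cdot\wedge\tau)$, and $v$ by the corresponding solution on $[0,T]$. This does not change $v$ up to time $\tau$, so we may assume $\tau=T$.

Let $U(t,s)\phi$ denote the solution of the equation in \eqref{eqN} which equals $\phi$ at time $s$. The Fourier transform of $U(t,s)\phi-\phi$ is supported in $\{|\xi|\leq2N\}$. Hence
$$
|U(t,s)\phi|_m\leq|\phi|_m+CN|U(t,s)\phi-\phi|_{m-1}.
$$
The increments of $W$ after time $s$ are independent of $\cF_s$. So for $\cF_s$-measurable $\phi$ we may condition on $\cF_s$ and apply Theorem \ref{growth} with $m-1$ and $\eps=1$. This gives
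\begin{equation}\label{prop}
\big\||U(t,s)\phi|_m\big\|_q\leq CN\big\||\phi|_m\big\|_q .
\end{equation}

Divide $[0,T]$ into $\ell=\lceil N^2\rceil$ equal intervals $I_j=[t_j,t_{j+1}]$. On $I_j$ we have
$$
v(t)=U(t,t_j)v(t_j)+y_j(t),
$$
where $y_j$ solves \eqref{forced} with $y_j(t_j)=0$. On $H^m$ we have $\|\cL^N\|+\sum_k\|M_k^N\|^2\leq CN^2$, and $I_j$ has length at most $TN^{-2}$. The Burkholder--Davis--Gundy and Gronwall inequalities therefore give
$$
\big\|\sup_{I_j}|y_j|_m\big\|_q\leq C[F]_{m,q,T},\qquad
\big\|\sup_{t\in I_j}|U(t,t_j)v(t_j)|_m\big\|_q\leq C\big\||v(t_j)|_m\big\|_q .
$$
By linearity,
$$
v(t_h)=\sum_{j<h}U(t_h,t_{j+1})y_j(t_{j+1}),\qquad h\leq\ell,
$$
and $y_j(t_{j+1})$ is $\cF_{t_{j+1}}$-measurable. By \eqref{prop}, $\||v(t_h)|_m\|_q\leq CN^3[F]_{m,q,T}$. The same bound follows for the supremum over each $I_j$. Taking the maximum over the intervals costs a further factor $\ell^{1/q}\leq CN$.
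\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{main1}}

\emph{Uniqueness.} Let $v$ be the difference of two solutions. It is continuous in some $H^s$. Put $\tau=\inf\{t:|v(t)|_s\geq1\}\wedge T$. For each $N$ the process $v$ satisfies \eqref{forced} in $H^{s-7}$, with
$$
dF=(\cL-\cL^N)v\,dt+(M_k-M_k^N)v\,dW^k .
$$
By \eqref{trunc} we have $[F]_{s-7,2,\tau}\leq CN^{-5}$. So $\|v\|_{s-7,2,\tau}\leq C/N$ by Lemma \ref{stab}. Letting $N\to\infty$ shows that $v=0$ on $[0,\tau]$, and hence $\tau=T$.

\emph{Existence.} Let first $u_0\in H^\infty$, and let $N\leq N'<\infty$. Then $u^{N'}-u^N$ satisfies \eqref{forced} with
$$
dF=(\cL^{N'}-\cL^N)u^{N'}\,dt+(M_k^{N'}-M_k^N)u^{N'}\,dW^k .
$$
By \eqref{trunc} and Theorem \ref{growth}, $[F]_{m,q,T}\leq CN^{-r}|u_0|_{m+r+3}$ for all $m$, $q$ and $r$. Lemma \ref{stab} shows that $u^N$ is Cauchy in every norm $\|\cdot\|_{m,q,T}$. Its limit $u$ solves \eqref{ito}, satisfies \eqref{est1}, and obeys
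\begin{equation}\label{fast}
\|u-u^N\|_{m,q,T}\leq CN^{-r}|u_0|_{m+r+7}\quad\text{for all $m\in\bR$, $q\geq2$, $r\geq0$}.
\end{equation}

Put $m'=m+\eps/2$. By \eqref{ito} and \eqref{est1},
$$
\big\||u(t)-u(s)|_{m'-2}\big\|_q\leq C_{q,\eps}|t-s|^{1/2}|u_0|_{m+\eps},\qquad
\big\||u(t)|_{m'}\big\|_q\leq C_{q,\eps}|u_0|_{m+\eps}.
$$
Since $|v|_m\leq|v|_{m'}^{1-\eps/4}|v|_{m'-2}^{\eps/4}$, it follows that
$$
\big\||u(t)-u(s)|_m\big\|_q\leq C_{q,\eps}|t-s|^{\eps/8}|u_0|_{m+\eps}.
$$
Kolmogorov's criterion gives \eqref{est2} for $q>8/\eps$, and hence for all $q$. The case of general $u_0\in H^{m+\eps}$ follows by density and linearity. \hfill$\square$

\subsection{Proof of Theorem \ref{main3}}

By the Borel--Cantelli lemma, if $\|\xi_n\|_q\leq C_qn^{-a}$ for all $q$, then $\xi_n=O(n^{-b})$ for all $b<a$. We use this here and in the next proof.

For $\kappa\in(0,\gamma)$ and $\eps>0$ define
\begin{equation}\label{tau}
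\tau_n=\inf\{t:\rho_n(t)\geq n^{-\kappa}\text{ or }\Var_tB_n\geq n^\eps\}\wedge T.
\end{equation}
By Assumption \ref{A2}, almost surely $\tau_n=T$ for all large $n$.

Let $u_0\in H^s$ with $s>5$. By Theorem \ref{main1}, $u$ is continuous in $H^5$ and $\|u\|_{5,q,T}<\infty$ for all $q$. Apply Lemma \ref{corr}(a) to $v=u$ with $m=0$. The process $e=\tilde u-u_n$ is continuous in $H^2$, starts from zero, and satisfies
$$
de=Le\,dt+M_ke\,dW_n^k+dF,\qquad[F]_{0,q,\tau_n}\leq Cn^{\eps-\kappa}.
$$
Write $F=V+\int g_k\,dW^k$. Since $\Re(M_ke,e)_0=0$ and $\Re(Le,e)_0\leq C|e|_0^2$, It\^o's formula gives
\begin{align*}
|e(t)|_0^2\leq{}&C\int_0^t|e|_0^2\,dt'+2\sup_{[0,t]}|e|_0\,\Var_tV\\
&+\int_0^t\sum_k|g_k|_0^2\,dt'+2\Re\int_0^t(g_k,e)_0\,dW^k .
\end{align*}
Let $\tau\leq\tau_n$ be a stopping time up to which $|e|_0$ is bounded. The Gronwall and Burkholder--Davis--Gundy inequalities yield
$$
\|e\|_{0,q,\tau}^2\leq C\|e\|_{0,q,\tau}[F]_{0,q,\tau}+C[F]_{0,q,\tau}^2 .
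$$
Removing the localisation, we get $\|e\|_{0,q,\tau_n}\leq Cn^{\eps-\kappa}$. By \eqref{Fsmall} the same bound holds for $\tilde u-u$, and so for $u_n-u$. As $\kappa<\gamma$ and $\eps>0$ are arbitrary, the first assertion follows.

For smooth initial values, It\^o's formula and skew-adjointness give
$$
|u(t)|_0+|u_n(t)|_0\leq C|u_0|_0\quad\text{almost surely},
$$
with $C$ non-random. This bound extends to $u_0\in L_2$ by density. The second assertion follows by approximating $u_0$ with smooth functions. \hfill$\square$

\subsection{Proof of Theorem \ref{main5}}

Here $N=n^\delta$, and constants may depend on $u_0$. Let $\tilde v_n$ and $F$ be given by Lemma \ref{corr}(b), applied to $v_n$ with the operators truncated at level $N$.

\emph{Step 1: $\sup_{t\leq T}|v_n(t)|_m=O(1)$ for every $m$.} Choose $\kappa<\gamma$ and $\eps>0$ with $9\delta+2\eps<\kappa$. With $\tau_n$ from \eqref{tau}, put
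$$
\pi_n=\tau_n\wedge\inf\{t:|v_n(t)|_m\geq n^\eps\}.
$$
The Fourier transform of $v_n-u_0$ is supported in $\{|\xi|\leq2N\}$. Hence $|v_n|_{m+5}\leq CN^5n^\eps$ on $[0,\pi_n]$, and by \eqref{Fsmall}
$$
[F]_{m,q,\pi_n}+\|\tilde v_n-v_n\|_{m,q,\pi_n}\leq CN^5n^{2\eps-\kappa}.
$$
The difference $\tilde v_n-u^N$ satisfies \eqref{forced}. Lemma \ref{stab} and \eqref{fast} give
$$
\|v_n-u\|_{m,q,\pi_n}\leq Cn^{9\delta+2\eps-\kappa}\quad\text{for all $q$}.
$$
Thus $\sup_{t\leq\pi_n}|v_n-u|_m\to0$ almost surely. Since $\sup_t|u|_m<\infty$, almost surely $\pi_n=T$ for all large $n$, and the claim follows.

\emph{Step 2: the rate.} Now take any $\kappa\in(0,\gamma)$ and $\eps\in(0,\delta)$. We compare with the equation truncated at the lower level $N_1=n^\eps$. Let $r=\gamma/\eps$ and
$$
\pi_n=\tau_n\wedge\inf\{t:|v_n(t)|_{m+r+5}\geq n^\eps\}.
$$
By Step 1, almost surely $\pi_n=T$ for all large $n$. The difference $\tilde v_n-u^{N_1}$ satisfies \eqref{forced} at level $N_1$, with the forcing
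$$
dF_1=dF+(\cL^N-\cL^{N_1})\tilde v_n\,dt+(M_k^N-M_k^{N_1})\tilde v_n\,dW^k .
$$
On $[0,\pi_n]$ we have $|\tilde v_n|_{m+r+2}\leq Cn^\eps$, and $N_1^{-r}=n^{-\gamma}$. By \eqref{trunc} and \eqref{Fsmall}, $[F_1]_{m,q,\pi_n}\leq Cn^{2\eps-\kappa}$. Lemma \ref{stab}, \eqref{Fsmall} and \eqref{fast} now give
$$
\|v_n-u\|_{m,q,\pi_n}\leq Cn^{6\eps-\kappa}\quad\text{for all $q$}.
$$
Since $\eps$ is arbitrarily small and $\kappa$ is arbitrarily close to $\gamma$, the theorem follows. \hfill$\square$

\subsection{Proof of Theorem \ref{main4}}

The divergence is a resonance between the drift and the time step, at frequencies $\xi_1$ near $2\pi n$.

Put $z=1+i\xi_2$. In Fourier variables equation \eqref{ito} reads
$$
d\hat u=(i\xi_1\sigma_3+\tfrac12z^2)\hat u\,dt+z\sigma_1\hat u\,dW .
$$
As $\Re z^2+|z|^2=2$, we get $E|\hat u(t,\xi)|^2=e^{2t}|\hat u_0(\xi)|^2$. This is the first assertion.

Let $\Delta_0=0$ and $\Delta_j=W(t_j)-W(t_{j-1})$ for $j\geq1$. Then
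$$
\hat u_n(1,\xi)=G_{n-1}\cdots G_0\,\hat u_0(\xi),\qquad G_j=\exp(ia\sigma_3+y_j\sigma_1),
$$
where $a=\xi_1/n$ and $y_j=z\Delta_j$. By Gaussian estimates and the Borel--Cantelli lemma, almost surely for all large $n$
$$
n^{-3}\leq|\Delta_j|\leq n^{-9/20}\quad(1\leq j<n),\qquad\sum_{j<n}\Delta_j^2\geq\tfrac12 .
$$
We work on this event and consider frequencies in
$$
\Gamma_n=\{\xi:\ |\xi_1-2\pi n|\leq n^{-3},\ n^{1/5}\leq\xi_2\leq2n^{1/5}\}.
$$
The error terms below are uniform in $\xi\in\Gamma_n$ and $1\leq j<n$.

We have $|a-2\pi|\leq n^{-4}$ and $|y_j|\leq3n^{-1/4}$. Moreover $(ia\sigma_3+y_j\sigma_1)^2=-\omega_j^2I$, where
$$
\omega_j=\sqrt{a^2-y_j^2}=2\pi+\theta_j,\qquad\theta_j=a-2\pi-\frac{y_j^2}{2a}+O(|y_j|^4).
$$
Therefore
$$
G_j=\cos\theta_j\,I+\frac{\sin\theta_j}{\omega_j}(ia\sigma_3+y_j\sigma_1)=e^{i\theta_j\sigma_3}+O(|\theta_j||y_j|).
$$
Put $\mu_j=\xi_2\Delta_j^2/(2\pi)$, which is $o(1)$. Since $\xi_2^2|\Delta_j|\leq4n^{-1/20}$ and $|\Delta_j|\geq n^{-3}$,
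$$
|y_j|^3+n^{-4}|y_j|=o(\mu_j).
$$
As $\Im y_j^2=2\xi_2\Delta_j^2$, it follows that
$$
\Re(i\theta_j)=(1+o(1))\mu_j,\qquad G_j=e^{i\theta_j\sigma_3}+o(\mu_j).
$$

Consider the form $Q(v)=|v_1|^2-|v_2|^2$ on $\bC^2$. For large $n$ the last display gives
$$
Q(G_jv)\geq Q(v)+\mu_j|v|^2\geq(1+\mu_j)Q(v),\qquad1\leq j<n,
$$
while $G_0$ preserves $Q$. Since $Q(\hat u_0)=|\hat u_0|^2$ and $\sum_j\mu_j\geq n^{1/5}/(4\pi)$, we obtain
$$
|\hat u_n(1,\xi)|^2\geq e^{n^{1/5}/30}|\hat u_0(\xi)|^2,\qquad\xi\in\Gamma_n .
$$
The set $\Gamma_n$ has measure at least $n^{-3}$. On it, $|\xi|\leq7n$ and $|\hat u_0(\xi)|\geq e^{-Cn^{1/6}}$. Integrating over $\Gamma_n$ proves the theorem. \hfill$\square$

\subsection{Proof of Theorem \ref{main2}}

Both examples reduce to one stochastic differential equation in the plane. Let
$$
R=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\Sigma=-iR .
$$
The matrix $\Sigma$ is Hermitian, and $e^{gR/2}\sigma_3e^{-gR/2}=\sigma_3\cos g+\sigma_1\sin g$ for $g\in\bR$.

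\begin{lem}\label{ou}
There are constants $c>0$ and $\nu_0$ with the following property. Let $\nu\geq\nu_0$ and $\mu\in[\frac12,1]$, and put
$$
g(\phi)=\mu\arctan\phi,\qquad\Theta(\phi)=\sigma_3\cos g(\phi)+\sigma_1\sin g(\phi).
$$
Let $\phi$ and $V$ solve
$$
d\phi=-\nu\phi\,dt+\sqrt\nu\,dW,\qquad dV=\Theta(\phi)V\circ dW,
$$
where $\phi(0)\in[-1,1]$ is non-random and $V(0)=e^{g(\phi(0))R/2}(1,1)^T$. Then
$$
E|V(1)|^2\geq e^{2c\sqrt\nu}|V(0)|^2.
$$
\end{lem}

\begin{proof}
Define the real matrix function $\Gamma$ by $\Gamma'=\nu^{-1/2}\Theta\Gamma$, $\Gamma(0)=I$. Since $\|\Theta\|=1$, we have $\|\Gamma^{\pm1}(\phi)-I\|\leq2|\phi|/\sqrt\nu$ for $|\phi|\leq\sqrt\nu$. Using $dW=\nu^{-1/2}d\phi+\sqrt\nu\,\phi\,dt$ and the Stratonovich chain rule, we find that $X=\Gamma^{-1}(\phi)V$ solves the ordinary differential equation
$$
\dot X=\sqrt\nu\,\phi\,(\Gamma^{-1}\Theta\Gamma)(\phi)\,X .
$$

Put $Q=2X_1X_2$ and $h(\phi)=\min(\phi^2,|\phi|)$. For real vectors $X$ we have $(\sigma_1X,\Theta X)=|X|^2\sin g$. Also $\phi\sin g(\phi)\geq h(\phi)/4$. On the event $\{\sup_{t\leq1}|\phi|\leq\nu^{1/4}\}$ and for large $\nu$, it follows that
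$$
\dot Q\geq\big(\tfrac12\sqrt\nu\,h(\phi)-C\phi^2\big)|X|^2\geq\tfrac14\sqrt\nu\,h(\phi)|X|^2\geq\tfrac14\sqrt\nu\,h(\phi)\,Q .
$$
Since $2V_1(0)V_2(0)=2\cos g(\phi(0))\geq\sqrt2$, we have $Q(0)\geq1$ for large $\nu$. So on this event
$$
|V(1)|^2\geq\tfrac12|X(1)|^2\geq\tfrac12\exp\Big(\tfrac14\sqrt\nu\int_0^1h(\phi)\,dt\Big).
$$

The process $\phi(t/\nu)-e^{-t}\phi(0)$ is an Ornstein--Uhlenbeck process with unit parameters, started at zero. Its maximum modulus over $[0,\nu]$ is of order $\sqrt{\ln\nu}$, so the probability of the event tends to one. By the ergodic theorem, $\int_0^1h(\phi)\,dt$ converges in probability to a positive constant. Both limits are uniform in $|\phi(0)|\leq1$, because $h$ is Lipschitz. The lemma follows.
\end{proof}

Fix $\psi\in C_0^\infty(-1,3)$ with $\psi=1$ on $[0,2]$, and a non-zero real function $f\in C_0^\infty(0,1)$. In both examples the last coordinate is called $z$. A hat denotes the Fourier transform in $z$, with dual variable $\zeta$. It turns $\Sigma D_z$ into $\zeta R$.

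\emph{Part} (i). Denote the coordinates by $(\tau,x,z)$. For an integer $\nu\geq1$ and $s=\tau-10\nu\in(-1,3)$ put
$$
b(\tau)=\psi(s)\sqrt\nu\,e^{\nu s-4\nu},\qquad
\theta(\tau,x)=\tfrac12\psi(s)\,\nu^{-\nu}\arctan(e^{4\nu-\nu s}x).
$$
Set $b=\theta=0$ for all other $\tau$. On the $\nu$-th strip,
$$
|D^\alpha b|\leq C_\alpha\nu^{|\alpha|+1/2}e^{-\nu},\qquad
|D^\alpha\theta|\leq C_\alpha\nu^{|\alpha|}e^{5\nu|\alpha|}\nu^{-\nu}.
$$
These bounds are uniform in $\nu$. Hence
$$
L=-D_\tau-(D_\tau\theta)\Sigma D_z,\qquad M=-bD_x-b\,(D_x\theta)\Sigma D_z+\sigma_3
$$
are Friedrichs operators. Take the initial value $u_0\in H^\infty$ defined by
$$
\hat u_0(\tau,x,\zeta)=f(\tau-10\nu)\,f(e^{4\nu}x)\,f(2\zeta\nu^{-\nu}-1)\,(1,1)^T .
$$
It satisfies $|u_0|_1\leq C\nu^\nu|u_0|_0$.

The solution $u$ is smooth by Theorem \ref{main1}. For almost every $\zeta$, the function $v=e^{\zeta\theta R}\hat u$ solves
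$$
dv=-D_\tau v\,dt+\big(-bD_x+e^{\zeta\theta R}\sigma_3e^{-\zeta\theta R}\big)v\circ dW .
$$
Let $(\tau_0,x_0,\zeta)$ lie in the support of $\hat u_0$, and follow the characteristic
$$
\tau_t=\tau_0+t,\qquad x_t=x_0+\int_0^tb(\tau_0+t')\,dW(t'),\qquad t\leq1 .
$$
Along it $s_t=\tau_t-10\nu$ stays in $[0,2]$. The process $\phi(t)=e^{4\nu-\nu s_t}x_t$ satisfies $d\phi=-\nu\phi\,dt+\sqrt\nu\,dW$ and $|\phi(0)|\leq1$. Moreover, $2\zeta\theta=\mu\arctan\phi$ with $\mu=\zeta\nu^{-\nu}\in[\frac12,1]$. By the It\^o--Wentzell formula, $v(t,\tau_t,x_t)$ is a constant multiple of the process $V$ in Lemma \ref{ou}.

The characteristic flow preserves Lebesgue measure, and $|v|=|\hat u|$. Integrating over $(\tau_0,x_0,\zeta)$, and using $|u_0|_\eps\leq|u_0|_0^{1-\eps}|u_0|_1^\eps$, we get
$$
\big\||u(1)|_0\big\|_2\geq e^{c\sqrt\nu}|u_0|_0\geq e^{c\sqrt\nu}(C\nu^\nu)^{-\eps}|u_0|_\eps .
$$
Let $\nu$ be the integer part of $\big(c/(4\eps|\ln\eps|)\big)^2$. For small $\eps$ we have $\eps\nu\ln\nu\leq c\sqrt\nu/2$, and the asserted lower bound follows.

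Suppose that $E|u(1)|_0^2$ were finite for all $u_0\in L_2$. The map $u_0\mapsto u(1)$ is continuous from $L_2$ into $L_2(\Omega;H^{-1})$. By the closed graph theorem it would be bounded into $L_2(\Omega;L_2)$, contrary to the last display.

\emph{Part} (ii). Denote the coordinates by $(x,z)$. Let $\phi_\nu$ solve $d\phi_\nu=-\nu\phi_\nu\,dt+\sqrt\nu\,dW$ with $\phi_\nu(0)=0$, and put
$$
\theta(t,x)=\sum_{\nu\geq1}\frac{1}{2\nu}\,\psi(x-10\nu)\arctan\phi_\nu(t).
$$
By It\^o's formula, $d\theta=\alpha\,dt+\beta\,dW$. Here $\alpha$ and $\beta$ are predictable, and they and all their derivatives in $x$ are bounded uniformly in $(\omega,t,x)$. Take
$$
L=-\alpha\Sigma D_z,\qquad M=\sigma_3-\beta\Sigma D_z .
$$
For $\zeta\in[\nu/2,\nu]$ let $V_\zeta$ be the process of Lemma \ref{ou} with $\phi=\phi_\nu$ and $\mu=\zeta/\nu$. Define $u^\nu$ by
$$
\hat u^\nu(t,x,\zeta)=c_\nu f(x-10\nu)\,f(2\zeta/\nu-1)\,e^{-\zeta\theta(t,x)R}\,V_\zeta(t),
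$$
with $c_\nu$ chosen so that $|u^\nu(0)|_0=1$. Then
$$
d\hat u^\nu=-\zeta R\hat u^\nu\circ d\theta+\sigma_3\hat u^\nu\circ dW .
$$
The It\^o form of this equation is the Fourier transform of \eqref{ito} for the operators above. Clearly $|u^\nu(0)|_s\leq C_s\nu^s$ for $s\geq0$, and Lemma \ref{ou} gives $E|u^\nu(1)|_0^2\geq e^{2c\sqrt\nu}$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Ab} A. Aboulalaa, Stochastic hyperbolic systems, small perturbations and pathwise approximation, \emph{Osaka J. Math.} 57 (2020), 889--934.

\bibitem{BG} I. Bailleul and M. Gubinelli, Unbounded rough drivers, \emph{Ann. Fac. Sci. Toulouse Math.} 26 (2017), 795--830.

\bibitem{Ca} T. K. Carne, A transmutation formula for Markov chains, \emph{Bull. Sci. Math.} 109 (1985), 399--405.

\bibitem{CFO} M. Caruana, P. K. Friz and H. Oberhauser, A (rough) pathwise approach to a class of non-linear stochastic partial differential equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 27--46.

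\bibitem{Da} E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987), 319--333.

\bibitem{Fr} K. O. Friedrichs, Symmetric hyperbolic linear differential equations, \emph{Comm. Pure Appl. Math.} 7 (1954), 345--392.

\bibitem{GGK} M. Gerencs\'er, I. Gy\"ongy and N. V. Krylov, On the solvability of degenerate stochastic partial differential equations in Sobolev spaces, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 3 (2015), 52--83.

\bibitem{G} I. Gy\"ongy, On the approximation of stochastic partial differential equations I, II, \emph{Stochastics} 25 (1988), 59--85, and 26 (1989), 129--164.

\bibitem{GSh} I. Gy\"ongy and A. Shmatkov, Rate of convergence of Wong--Zakai approximations for stochastic partial differential equations, \emph{Appl. Math. Optim.} 54 (2006), 315--341.

\bibitem{GS} I. Gy\"ongy and P. R. Stinga, Rate of convergence of Wong--Zakai approximations for stochastic partial differential equations, arXiv:1209.2989 (2012).

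\bibitem{HH} A. Hocquet and M. Hofmanov\'a, An energy method for rough partial differential equations, \emph{J. Differential Equations} 265 (2018), 1407--1466.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{KTW} K. H. Karlsen, H. Tang and F.-Y. Wang, Stochastic Euler equations with pseudo-differential noise: continuous and discontinuous perturbations in compressible and incompressible flows, arXiv:2605.16963 (2026).

\bibitem{Ki} J. U. Kim, On the stochastic quasi-linear symmetric hyperbolic system, \emph{J. Differential Equations} 250 (2011), 1650--1684.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Characteristics of degenerating second-order parabolic It\^o equations, \emph{J. Soviet Math.} 32 (1986), 336--348.

\bibitem{LR} Y. Le Jan and O. Raimond, Integration of Brownian vector fields, \emph{Ann. Probab.} 30 (2002), 826--873.

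\bibitem{LoR} S. V. Lototsky and B. L. Rozovskii, Wiener chaos solutions of linear stochastic evolution equations, \emph{Ann. Probab.} 34 (2006), 638--662.

\bibitem{LZ} T. J. Lyons and W. A. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{St} E. M. Stein, Interpolation of linear operators, \emph{Trans. Amer. Math. Soc.} 83 (1956), 482--492.

\end{thebibliography}

\end{document}
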